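\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Cluster monomials of type $A$ quivers]{A short proof of the Lee--Li--Nguyen formulas for cluster monomials of type $A$ quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Li and Nguyen expressed every cluster monomial of a type $A$ quiver as a sum over globally compatible sequences, or equivalently over globally compatible collections of edges in Dyck paths. We derive their formulas directly from the Ptolemy relation. Applying it once at each point where the monomial crosses the initial triangulation gives one term for each 0-1 labeling of these points. The globally compatible sequences are the labelings whose term is nonzero.
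\end{abstract}

\maketitle

\section{Introduction}

In the cluster algebras of Fomin and Zelevinsky \cite{FZ1}, each cluster variable is a Laurent polynomial in the initial cluster, and its coefficients are nonnegative \cite{LS,GHKK}. In type $A$, where cluster variables are the diagonals of a polygon, there are several ways to compute these Laurent polynomials. Four of them bear on this paper.

\begin{itemize}\itemsep=4pt
\item \textbf{$T$-paths and perfect matchings.} Schiffler \cite{S1} expanded a cluster variable over paths in the initial triangulation. His proof is an induction on the Ptolemy relation, with bijections between sets of paths at each step. Equivalent formulas use matchings of a snake graph \cite{MS} or of angles \cite{Y}. These models describe one cluster variable at a time.

\item \textbf{Matrix products.} Following Fock and Goncharov \cite{FG}, Musiker and Williams \cite{MW} obtained the expansion from a product of $2\times2$ matrices; see \cite{KY} for a version with posets. This is efficient for computation, but the terms still have to be matched with a combinatorial model.

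\item \textbf{Skein relations.} Muller \cite[\S6]{Mu} proved the Laurent property for multicurves on a marked surface by multiplying by the crossed arcs of a triangulation and resolving crossings. This applies to all cluster monomials, although the conclusion does not list the terms.

\item \textbf{Globally compatible sequences and collections.} Lee, Li and Nguyen \cite{LLN} gave formulas for all cluster monomials in terms of the quiver and the $\mathbf d$-vector alone. Their proof starts from the matching formula (or the $T$-path formula), constructs a bijection for cluster variables by cases on the orientations of consecutive arrows, and then shows that their sum factors in the same way as the monomial.
\end{itemize}

Our aim is the following.

\smallskip
\emph{Obtain the formulas of \cite{LLN} by one direct calculation, with no earlier expansion formula and no intermediate model.}
\smallskip

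The calculation is Proposition \ref{prop:main}. Its only inputs are the Ptolemy relation and a count of noncrossing curves in one triangle (Lemma \ref{lem:pipes}). It treats all orientations and all cluster monomials together. The three formulas of \cite{LLN} are this one identity, with different names for the crossing points:

-- Theorem \ref{thm:GCS}, the main theorem, uses globally compatible sequences (GCSs);

-- Theorem \ref{thm:GCC} uses globally compatible collections (GCCs);

-- Theorem \ref{thm:var} is the special case of a cluster variable.

\smallskip
The formulas and the language of pipelines are due to \cite{LLN}, whose arXiv numbering we use. Resolving crossings is also an old idea. It goes back to Kauffman's state sum \cite{K}, and the arguments closest to ours are those of \cite{S1} and \cite[\S6]{Mu}. For a single diagonal, our identity \eqref{eq:chain} is a form of the complete $T$-path expansion \cite{S2}, with the zero terms kept. What we add is the observation that, with one uniform rule for naming the resolutions, the nonzero terms \emph{are} the GCSs, and that their weights can be read off one triangle at a time. The comparison with broken lines in \cite[\S7]{LLN} is a separate result, which we do not revisit.

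We fix notation in \S2 and count pipes in \S3. The formulas are stated in \S4 and proved in \S5, and \S6 contains examples.

\section{Background on cluster algebras and type $A$ quivers}

A quiver has \emph{type $A$} if it is mutation equivalent to an oriented path. For such a quiver $Q$ on the vertices $1,\dots,n$, let $\A(Q)$ be the coefficient-free cluster algebra with initial cluster $x_1,\dots,x_n$. A \emph{cluster monomial} is a monomial in the variables of one cluster.

Consider a triangulation of a convex $(n+3)$-gon $P$, with diagonals $T_1,\dots,T_n$ and boundary edges $T_{n+1},\dots,T_{2n+3}$. Call $(i,j,k)$ a \emph{clockwise triple} if $T_i,T_j,T_k$ are the sides of a triangle in clockwise order. Each triangle gives three such triples. We write $p_{ij}$ for the common endpoint of $T_i$ and $T_j$. The \emph{quiver of the triangulation} has an arrow $i\to j$ for each clockwise triple with $i,j\le n$. The triangles, joined across diagonals, form a tree. Hence the 3-cycles of the quiver correspond to the triangles all of whose sides are diagonals.

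The only result that we quote is the standard polygon model, which \cite{LLN} also uses to define $\mathbf d$-vectors.

\begin{theorem}[{\cite[\S12.2]{FZ2}}; see also \cite{FST}]
Every type $A$ quiver $Q$ is the quiver of a triangulation as above. The cluster variables of $\A(Q)$ correspond bijectively to the diagonals of $P$, with $x_i$ corresponding to $T_i$, and the clusters correspond to the triangulations. Write $\br uv=\br vu$ for the variable of the diagonal $uv$, and put $\br uv=1$ for a boundary edge $uv$. Then any four vertices $u,p,v,q$ in cyclic order satisfy the Ptolemy relation
\begin{equation}\label{eq:ptolemy}
\br pq\br uv=\br up\br qv+\br uq\br pv.
\end{equation}
\end{theorem}

We put $x_i=1$ for $i>n$, and $\br uu=0$. With the latter convention, \eqref{eq:ptolemy} also holds, trivially, when $u=p$ or $u=q$.

\section{$\mathbf d$-vectors and pipelines}

A cluster monomial is a multiset of pairwise noncrossing diagonals. Its \emph{$\mathbf d$-vector} is $\bfa=(a_1,\dots,a_n)$, where $a_i$ is the number of these diagonals that cross $T_i$ minus the number equal to $T_i$. Put $[z]_+=\max(z,0)$. If $T_i$ occurs in the monomial, then no factor crosses it, so it occurs $[-a_i]_+$ times. Removing all such factors replaces each $a_i$ by $[a_i]_+$. As in \cite{LLN}, we therefore assume that $\bfa\in\mathbb Z_{\ge0}^n$, so that no $T_i$ occurs. We put $a_i=0$ for $i>n$, and define
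\begin{equation}\label{eq:sigma}
\sigma_{ijk}=\tfrac12\big([a_i+a_j-a_k]_+-[a_i-a_j-a_k]_+-[a_j-a_i-a_k]_+\big).
\end{equation}

Draw the diagonals of the monomial, bending repeated copies slightly so that the curves meet only at vertices of $P$. These curves are the \emph{pipelines}. They cross $T_i$ in $a_i$ \emph{marked points}, which cut them into \emph{pipes}. A pipe lies in one triangle. It joins either marked points on two different sides, or a marked point to the opposite vertex.

\begin{lemma}\label{lem:pipes}
For a clockwise triple $(i,j,k)$, exactly $\sigma_{ijk}$ pipes join $T_i$ to $T_j$. For $1\le t\le\sigma_{ijk}$, one of them joins the $t$-th marked points of $T_i$ and $T_j$, both counted from $p_{ij}$.
\end{lemma}

\begin{proof}
In this triangle, let $c_{ij}$ count the pipes between $T_i$ and $T_j$, let $b_i$ count those from $T_i$ to the opposite vertex, and likewise for the other sides. Then $a_i=c_{ij}+c_{ki}+b_i$, and so
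\[
a_i+a_j-a_k=(2c_{ij}+b_i+b_j)-b_k .
\]
A pipe counted by $b_k$ would cross any pipe counted by $c_{ij}$, $b_i$ or $b_j$. Thus one of the two terms on the right is zero, and
\begin{equation}\label{eq:parts}
[a_i+a_j-a_k]_+=2c_{ij}+b_i+b_j,\qquad [a_k-a_i-a_j]_+=b_k .
\end{equation}
The second equality has analogues for $b_i$ and $b_j$. Substituting in \eqref{eq:sigma} gives $\sigma_{ijk}=c_{ij}$.

A pipe from $T_i$ to $T_j$ cuts off the vertex $p_{ij}$. A pipe starting at a marked point in the part cut off cannot leave that part, so it also joins $T_i$ to $T_j$. These pipes are therefore nested and use the marked points nearest to $p_{ij}$.
\end{proof}

By the lemma, $\bfa$ determines all the pipes and hence the monomial, which we denote by $x[\bfa]$.

\begin{remark}
The $\mathbf d$-vectors in $\mathbb Z^n_{\ge0}$ are exactly the vectors for which $a_i+a_j+a_k$ is even on every 3-cycle where the three strict triangle inequalities hold \cite[Proposition 3.3]{LLN}. We do not need this description, but we recall the argument (compare \cite{FG}).

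Under the strict inequalities, \eqref{eq:parts} gives $b_i=b_j=b_k=0$, so the sum is $2(c_{ij}+c_{jk}+c_{ki})$. Conversely, given such a vector, place $a_i$ points on each $T_i$ and fill each triangle with noncrossing pipes as follows. If $a_k\ge a_i+a_j$ for some side $T_k$, join all points of $T_i$ and $T_j$ to the outermost points of $T_k$, and join the other points of $T_k$ to $p_{ij}$. Otherwise the triangle is a 3-cycle with even sum; draw $(a_i+a_j-a_k)/2$ nested pipes around $p_{ij}$, and similarly around the other two vertices. Each resulting curve moves through the tree of triangles without backtracking. So it joins two vertices and crosses the same $T_l$ as the diagonal between them. These diagonals form the required monomial.
\end{remark}

\section{Globally compatible collections}

The formulas of \cite{LLN} are stated under the following normalization:
\begin{equation}\label{eq:assume}
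\text{$Q$ has type $A$, $n>1$, and every arrow of $Q$ lies in a 3-cycle.}
\end{equation}
We assume it in this section. Proposition \ref{prop:main} will hold without it.

\subsection{The formula with 0-1 sequences}
Choose a vertex $i_0$ of degree 2, and let $d(i)$ be the length of a shortest directed path from $i_0$ to $i$. Consider tuples $\bfs=(\bfs_1,\dots,\bfs_n)$ with $\bfs_i=(s_{i,1},\dots,s_{i,a_i})\in\{0,1\}^{a_i}$. Let $|\bfs_i|$ and $|\bar\bfs_i|$ count the ones and the zeros of $\bfs_i$. The tuple is a \emph{GCS} if, whenever $i\to j\to k\to i$ and $1\le t\le\sigma_{ijk}$,
\begin{equation}\label{eq:GCS}
(1,0)\ne
\begin{cases}
(s_{i,t},\,s_{j,t}) & \text{if } d(i)<d(j)<d(k),\\
(s_{i,a_i+1-t},\,s_{j,t}) & \text{if } d(k)<d(i)<d(j),\\
(s_{i,a_i+1-t},\,s_{j,a_j+1-t}) & \text{if } d(j)<d(k)<d(i).
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{LLN}}]\label{thm:GCS}
For every $\mathbf d$-vector $\bfa\in\mathbb Z_{\ge0}^n$,
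\[
x[\bfa]=\prod_{l=1}^n x_l^{-a_l}\sum_{\text{\rm GCSs }\bfs}\ \prod_{i=1}^n x_i^{e_i},
\qquad
e_i=\sum_{i\to j}|\bar\bfs_j|+\sum_{k\to i}|\bfs_k|-\sum_{i\to j\to k\to i}\sigma_{jki}.
\]
\end{theorem}

\subsection{The formula with Dyck paths}
Attach to each arrow $i\to j$ the maximal Dyck path of size $a_i\times a_j$, that is, the highest lattice path from $(0,0)$ to $(a_i,a_j)$ that stays weakly below the diagonal. Name its horizontal edges $u^{(i,j)}_1,\dots,u^{(i,j)}_{a_i}$ and its vertical edges $v^{(i,j)}_1,\dots,v^{(i,j)}_{a_j}$. (In \cite{LLN} the edges at corners are numbered first. Only the names matter here.)

A \emph{GCC} assigns to each arrow a set $S_1^{(i,j)}$ of horizontal edges and a set $S_2^{(i,j)}$ of vertical edges, subject to two conditions.
\begin{enumerate}\itemsep=3pt
\item[(C1)] If $i\to j\to k\to i$ and $1\le r\le\sigma_{ijk}$, then $u^{(i,j)}_r\notin S_1^{(i,j)}$ or $v^{(i,j)}_r\notin S_2^{(i,j)}$.
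\item[(C2)] If $k\to i\to j$ and $1\le r\le a_i$, then $v_r^{(k,i)}\in S_2^{(k,i)}\iff u^{(i,j)}_{r'}\notin S_1^{(i,j)}$. Here $r'=a_i+1-r$ if $j\to k$ is an arrow, and $r'=r$ otherwise.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 4.5]{LLN}}]\label{thm:GCC}
For every $\mathbf d$-vector $\bfa\in\mathbb Z_{\ge0}^n$,
\[
x[\bfa]=\prod_{l=1}^n x_l^{-a_l}\sum_{\text{\rm GCCs}}\ \prod_{i\to j}x_i^{|S_2^{(i,j)}|}x_j^{|S_1^{(i,j)}|}\prod_{i\to j\to k\to i}x_i^{-\sigma_{jki}},
\]
where the last product has three factors for each 3-cycle.
\end{theorem}

\subsection{The formula for cluster variables}
Let $L$ be an orientation of the path on $1,\dots,m$, where $m>1$. Write its $i$-th arrow as $i+\delta_i\to i+1-\delta_i$ with $\delta_i\in\{0,1\}$. Form $Q$ by completing this arrow to a 3-cycle with a new vertex $(i,i+1)$, for each $i<m$, and by attaching a new 3-cycle $l\to(l,0)\to(l,1)\to l$ at $l=1$ and at $l=m$. Let $\bfa_L$ be the indicator vector of the vertices of $L$.

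Attach a $1\times1$ Dyck path to the $i$-th arrow of $L$. A \emph{GCC for $L$} chooses a set $S_{i,1}$ of its horizontal edges and a set $S_{i,2}$ of its vertical edges, for each $i$. It is required that $(|S_{i,1}|,|S_{i,2}|)\neq(1,1)$ and that, for $1<i<m$,
\begin{equation}\label{eq:four}
|S_{i-1,2}|\ne|S_{i,1}|,\quad |S_{i-1,1}|\ne|S_{i,2}|,\quad |S_{i-1,2}|=|S_{i,2}|\quad\text{or}\quad |S_{i-1,1}|=|S_{i,1}|,
\end{equation}
according as $(\delta_{i-1},\delta_i)$ is $(0,0)$, $(1,1)$, $(0,1)$ or $(1,0)$. For $1\le i<m$ put
\[
y_i=x_{i+\delta_i}^{|S_{i,2}|}\;x_{i+1-\delta_i}^{|S_{i,1}|}\;x_{i,i+1}^{1-|S_{i,1}|-|S_{i,2}|}.
\]
Put $y_0=x_{1,0}$ if $|S_{1,1+\delta_1}|=1-\delta_1$, and $y_0=x_{1,1}$ otherwise. Put $y_m=x_{m,0}$ if $|S_{m-1,2-\delta_{m-1}}|=\delta_{m-1}$, and $y_m=x_{m,1}$ otherwise.

\begin{theorem}[{\cite[Theorem 4.6]{LLN}}]\label{thm:var}
The cluster variable with $\mathbf d$-vector $\bfa_L$ is
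\[
x[\bfa_L]=(x_1\cdots x_m)^{-1}\sum_{\text{\rm GCCs for }L}y_0y_1\cdots y_m.
\]
\end{theorem}

\section{Proof of the main theorems}

\subsection{Resolving the crossings}
A \emph{labeling} $\bfs$ assigns 0 or 1 to each marked point. Let $|\bfs_i|$ and $|\bar\bfs_i|$ count the ones and the zeros on $T_i$. Call $\bfs$ \emph{admissible} if, for every clockwise triple $(i,j,k)$, no pipe joins a 1 on $T_i$ to a 0 on $T_j$.

\begin{proposition}\label{prop:main}
For any type $A$ quiver and any $\mathbf d$-vector $\bfa\in\mathbb Z^n_{\ge0}$,
\begin{equation}\label{eq:main}
x[\bfa]\prod_{l=1}^n x_l^{a_l}=\sum_{\bfs\text{ \rm admissible}}\ \prod_{(i,j,k)}x_i^{|\bar\bfs_j|+|\bfs_k|-\sigma_{jki}},
\end{equation}
where the product on the right runs over all clockwise triples.
\end{proposition}

\begin{proof}
Fix a labeling and a pipe. Slide each labeled end of the pipe along the boundary of the pipe's triangle to the next vertex: \emph{clockwise if the label is $1$, counterclockwise if it is $0$}. If the two ends now lie at $p$ and $q$, give the pipe the \emph{weight} $\br pq$.

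\smallskip\noindent\underline{Step 1: expand along the pipelines.}
Let a pipeline run from $u$ to $v$ through the triangles $\Delta_0,\dots,\Delta_\ell$. Name the common side of $\Delta_{r-1}$ and $\Delta_r$ as $q_r^0q_r^1$, so that the direction from $q_r^0$ to $q_r^1$ is clockwise for $\Delta_{r-1}$, and hence counterclockwise for $\Delta_r$. Any vertex $w$ of $\Delta_{r-1}$ is an endpoint of this side or is separated from $v$ by it. So \eqref{eq:ptolemy} gives
\[
\br{q_r^0}{q_r^1}\br wv=\sum_{s_r\in\{0,1\}}\br w{q_r^{s_r}}\br{q_r^{1-s_r}}v .
\]
Apply this for $r=1,\dots,\ell$ in turn, first with $w=u$ and then with $w=q_{r-1}^{1-s_{r-1}}$:
\begin{equation}\label{eq:chain}
\br uv\prod_{r=1}^{\ell}\br{q_r^0}{q_r^1}
=\sum_{s_1,\dots,s_\ell}\br u{q_1^{s_1}}\br{q_1^{1-s_1}}{q_2^{s_2}}\cdots\br{q_\ell^{1-s_\ell}}v .
\end{equation}
The factors on the right are the weights of the successive pipes when the $r$-th marked point has label $s_r$. Multiplying \eqref{eq:chain} over all pipelines, we obtain
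\begin{equation}\label{eq:states}
x[\bfa]\prod_{l=1}^n x_l^{a_l}=\sum_{\text{all labelings}}\ \prod_{\text{pipes}}(\text{weight of the pipe}).
\end{equation}

\smallskip\noindent\underline{Step 2: collect the weights by triangles.}
Let $(i,j,k)$ be a clockwise triple. A pipe from a point of $T_i$ with label $s$ to the opposite vertex has weight $x_j^sx_k^{1-s}$. A pipe from $T_i$ to $T_j$ whose ends have labels $s$ and $t$ has the following weight:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
(s,t)&(0,0)&(1,1)&(0,1)&(1,0)\\\hline
\text{ends slide to}&p_{ki},\,p_{ij}&p_{ij},\,p_{jk}&p_{ki},\,p_{jk}&p_{ij},\,p_{ij}\\
\text{weight}&x_i&x_j&x_k&0
\end{array}
\]
Thus the nonzero terms of \eqref{eq:states} are those of the admissible labelings. In each of the three nonzero cases the weight equals
\[
(x_j^sx_k^{1-s})\,(x_k^tx_i^{1-t})\,x_k^{-1}.
\]
So, within a triangle, each 1 contributes the variable of the next side, each 0 contributes the variable of the previous side, and each pipe joining two sides divides by the variable of the third. By Lemma \ref{lem:pipes}, the pipes of the triangle contribute $x_i$ with exponent $|\bar\bfs_j|+|\bfs_k|-\sigma_{jki}$, and similarly for $x_j$ and $x_k$. This is \eqref{eq:main}.
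\end{proof}

\subsection{Proofs of Theorems \ref{thm:GCS}, \ref{thm:GCC} and \ref{thm:var}}
Under \eqref{eq:assume}, each triangle is either a 3-cycle of $Q$ or an \emph{ear}, that is, a triangle with two boundary sides. An ear imposes no condition and contributes the factor 1 to \eqref{eq:main}. The exponent of $x_i$ in a term of \eqref{eq:main} is therefore $e_i$. It only remains to name the marked points.

\begin{proof}[Proof of Theorem \ref{thm:GCS}]
Since $i_0$ has degree 2, the diagonal $T_{i_0}$ bounds an ear. Root the tree of triangles at this ear. Number the marked points of each $T_i$ clockwise with respect to the adjacent triangle nearer to the root, and let $s_{i,t}$ be the label of the $t$-th point.

Let $f\to g\to h\to f$ be a 3-cycle, with $T_f$ the side facing the root. Every path from $i_0$ enters this cycle at $f$, so $d(f)<d(g)<d(h)$. The numbering starts at $p_{fg}$ on $T_f$ and on $T_g$, and at $p_{gh}$ on $T_h$. By Lemma \ref{lem:pipes}, the $t$-th pipes belonging to the arrows $f\to g$, $g\to h$ and $h\to f$ join the points numbered
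\[
(t,\,t),\qquad(a_g+1-t,\,t),\qquad(a_h+1-t,\,a_f+1-t),
\]
respectively. These are the three lines of \eqref{eq:GCS}, so the admissible labelings are the GCSs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GCC}]
Identify $u^{(i,j)}_r$ and $v_r^{(i,j)}$ with the $r$-th marked points of $T_i$ and $T_j$, counted from $p_{ij}$. Let $k\to i\to j$. If these two arrows come from the same triangle, which means that $j\to k$, then $p_{ki}$ and $p_{ij}$ are opposite ends of $T_i$. Otherwise they are the same end, since the two triangles orient $T_i$ oppositely. Hence $v_r^{(k,i)}$ and $u^{(i,j)}_{r'}$ in (C2) are the same point.

Every vertex has an incoming and an outgoing arrow. So (C2) says exactly that there is a labeling, necessarily unique, for which each $S_1^{(i,j)}$ is the set of ones on $T_i$ and each $S_2^{(i,j)}$ is the set of zeros on $T_j$. By Lemma \ref{lem:pipes}, (C1) says that this labeling is admissible. Finally, $|S_1^{(i,j)}|=|\bfs_i|$ and $|S_2^{(i,j)}|=|\bar\bfs_j|$, so the terms agree with those of \eqref{eq:main}.
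\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
The $m+1$ three-cycles of $Q$ form a strip of triangles glued along $T_1,\dots,T_m$. The diagonal joining the two tips of the strip has $\mathbf d$-vector $\bfa_L$. Let $s_l$ be the label of its marked point on $T_l$, and put $|S_{i,1}|=s_{i+\delta_i}$ and $|S_{i,2}|=1-s_{i+1-\delta_i}$. Condition \eqref{eq:four} says that the two arrows of $L$ at $i$ give the same value to $s_i$, and $(|S_{i,1}|,|S_{i,2}|)\ne(1,1)$ is admissibility. The conditions for $y_0=x_{1,0}$ and $y_m=x_{m,0}$ become $s_1=1$ and $s_m=1$. By Step 2, the weights of the $m+1$ pipes are $y_0,\dots,y_m$, and \eqref{eq:states} is the stated formula.
\end{proof}

\section{Examples}

In both examples $Q$ is the 3-cycle $1\to2\to3\to1$, so $P$ is a hexagon with a central triangle and three ears. Every pipe in an ear has weight 1.

\begin{example}
For $\bfa=(2,2,2)$, the central triangle contains one pipe around each vertex. The three pipes are labeled independently, and by the table in Step 2 the weights of each add up to $x_1+x_2+x_3$. There are $27$ GCSs, and
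\[
x[2,2,2]=\frac{(x_1+x_2+x_3)^3}{x_1^2x_2^2x_3^2},
\]
in agreement with \cite[\S8]{LLN}.
\end{example}

\begin{example}
For $\bfa=(1,1,3)$ we have $\sigma_{123}=0$ and $\sigma_{231}=\sigma_{312}=1$. The outer marked points of $T_3$ are joined to $T_2$ and $T_1$, and the middle one is joined to $p_{12}$. With $i_0=1$, the conditions \eqref{eq:GCS} are $(s_{2,1},s_{3,1})\ne(1,0)$ and $(s_{3,3},s_{1,1})\ne(1,0)$, while $s_{3,2}$ is free. There are $18$ GCSs, and
\[
x[1,1,3]=\frac{(x_1+x_2+x_3)^2(x_1+x_2)}{x_1x_2x_3^3}.
\]
\end{example}

\end{document}
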